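\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\hh}{\mathsf h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hall's Theorem for Non-Abelian Groups]{Hall's Theorem for Non-Abelian Groups:\\ Groups with a Large Prime Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of finite order $n$. A sequence $g_1,\ldots,g_\ell$ of elements of $G$, not necessarily distinct, is \emph{realizable} if there are distinct $x_1,\ldots,x_\ell\in G$ for which the products $x_ig_i$ are also distinct. For abelian $G$, a 1952 theorem of M.~Hall says that a sequence of length $n$ is realizable exactly when its product is $1$. Equivalently, every sequence of length $n-1$ is realizable. Anastos, Fabian, M\"uyesser and Szab\'o posed the problem of extending this to non-abelian groups. We show that the second statement holds for every group of order $kp$, where $k$ is arbitrary and the prime $p$ is large in terms of $k$. We also show that the first statement has no efficiently testable analogue unless $\mathrm P=\mathrm{NP}$, since realizability is NP-complete already for groups of order $p^4$. For dihedral groups of order $2p$, we determine all realizable sequences of length $2p$.
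\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a group of finite order $n$, and let $S$ be a sequence with terms $g_1,\ldots,g_\ell\in G$, which may repeat. We call $S$ \emph{realizable} if there are distinct elements $x_1,\ldots,x_\ell\in G$ such that $x_1g_1,\ldots,x_\ell g_\ell$ are distinct. When $\ell=n$, this says that $S$ lists the quotients $x^{-1}\theta(x)$ of a permutation $\theta$ of $G$. Reading off the cycles of $\theta$ then orders the terms so that their product is $1$; in other words, $S$ is a \emph{product-one sequence}.

M.~Hall \cite{Ha52} proved in 1952 that this necessary condition is sufficient when $G$ is abelian. Fuchs \cite{Fu58} treated infinite abelian groups, and \cite{UV19} gives a modern account. Hall's Theorem has two forms, which for abelian groups are easily derived from each other.
\begin{itemize}
\item[(A)] Every sequence of length $n-1$ is realizable.
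\item[(B)] A sequence of length $n$ is realizable if and only if it is a product-one sequence.
\end{itemize}
Anastos, Fabian, M\"uyesser and Szab\'o \cite[Remark 3]{AFMS} posed the problem of generalizing the theorem to non-abelian groups. There the two forms lead to different questions.

Statement (A) is expected to remain true. It is the case of group tables in the Multiplicity Ryser--Brualdi--Stein Conjecture \cite{AFMS}, also raised as a question by Alon. This conjecture asserts that any multiset of $n-1$ symbols of a Latin square of order $n$ can be found in cells from distinct rows and distinct columns. It is known for two extreme kinds of multisets. For pairwise distinct symbols in a group table, it is a theorem of Goddyn and Halasz \cite{GH20}; see \cite{Mo23} for near transversals of general Latin squares. For at most three distinct symbols, it was proved by Boyadzhiyska, Christoph and Szab\'o \cite{BCS}. We know of no infinite family of non-abelian groups for which (A) had been established. Our main result is the following.

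\begin{theorem}\label{thm-main}
For every integer $k\geq 1$, there is a number $p_0(k)$ with the following property. If $p\geq p_0(k)$ is prime and $G$ is any group of order $kp$, then every sequence over $G$ of length $|G|-1$ is realizable.
\end{theorem}

Nothing is assumed about the sequence or about the structure of $G$. Thus, for any fixed finite group $H$, solvable or not, the theorem covers all but finitely many of the groups $C_p\rtimes H$. We do not prove (A) for all finite groups, and that statement remains open.

Statement (B) does not carry over. Aliabadi \cite{Al26} recently studied which sequences of length $n$ are realizable, and showed that it is not enough for the product to lie in the commutator subgroup $G'$. When all terms are distinct this condition does suffice, by the solution of the Hall--Paige Conjecture (see \cite{BCCSZ,MP}), so one may hope for a corrected criterion of a similar kind. Our second result shows that no criterion can be tested in polynomial time unless $\mathrm P=\mathrm{NP}$.

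\begin{theorem}\label{thm-hard}
Given the multiplication table of a group $G$ and a sequence $S$ over $G$ of length $|G|$, it is NP-complete to decide whether $S$ is realizable. This remains true under either of the following restrictions.
\begin{enumerate}
\item $|G|$ is the fourth power of a prime.
\item No term occurs more than $|G|^{\varepsilon}$ times in $S$, where $\varepsilon>0$ is fixed.
\end{enumerate}
\end{theorem}

For groups with a large prime divisor, we obtain positive results about (B) as well. Here $Sg$ denotes the sequence with terms $g_1g,\ldots,g_\ell g$.

\begin{theorem}\label{thm-full}
Let $G$ be a group of order $kp$, with $p$ an odd prime, and let $S$ be a sequence over $G$ of length $|G|$.
\begin{enumerate}
\item If $G$ is dihedral of order $2p$, then $S$ is realizable if and only if $Sg$ is a product-one sequence for every $g\in G$.
\item For $k\geq 3$, there is a number $c(k)$ such that the following holds whenever $p\geq c(k)$. Suppose that no term occurs more than $p/4$ times in $S$, and that every coset of every proper subgroup misses at least $c(k)$ terms of $S$. Then $S$ is realizable if and only if the product of its terms lies in $G'$.
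\end{enumerate}
\end{theorem}

Section \ref{sec-prelim} fixes notation and collects some elementary lemmas. In Section \ref{sec-lift}, we prove a version of Hall's Theorem for digraphs. It lifts an arrangement of the terms over $G/C_p$ to a realization over $G$, provided $p$ does not divide a certain number of spanning trees. Section \ref{sec-circ} constructs the circulations that we use to adjust this number. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorems \ref{thm-hard} and \ref{thm-full} in Section \ref{sec-full}.

\section{Notation and Preliminaries}\label{sec-prelim}

For integers $a$ and $b$, we write $[a,b]=\{x\in\Z:\;a\leq x\leq b\}$. All groups and digraphs are finite.

\subsection*{Sequences}
Our notation follows \cite{GG13}. Sequences are unordered, $S\bdot T$ is the concatenation of $S$ and $T$, and $g^{[m]}$ consists of $m$ copies of $g$. We write $|S|$ for the length of $S$ and $\hh(S)$ for the largest multiplicity of a term. The set $\pi(S)$ of products of the terms in all orders lies in a single coset of $G'$. Over an additive group, $\sigma(S)$ is the sum of the terms. We say that $S$ is \emph{realizable inside} $X\subset G$ if all $x_i$ and $x_ig_i$ can be taken in $X$. A sequence realizable inside a subgroup is realizable inside each of its left cosets.

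The first lemma rests on the standard correspondence between cycles of a permutation and product-one sequences; see also \cite{Al26}.

\begin{lemma}\label{lem-basic}
Let $S$ be a sequence over a group $G$ and let $g\in G$.
\begin{enumerate}
\item $S$ is realizable if and only if $Sg$ is realizable.
\item If $S$ is realizable and $|S|=|G|$, then $Sg$ is a product-one sequence.
\item If $S$ is a product-one sequence and $|S|^2\leq |G|$, then $S\bdot 1^{[|G|-|S|]}$ is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The same elements $x_i$ serve for both sequences.

2. By Item 1, we may take $g=1$. The terms along each cycle of the permutation $x_i\mapsto x_ig_i$ have product $1$.

3. Split $S$ into as many nonempty product-one sequences as possible, and order each of them to have product $1$. Within each piece, the products of the nonempty initial segments are distinct, since otherwise the piece would split further. Let $X_j$ be the set of these products for the $j$-th piece. This piece is then realizable inside any translate $y_jX_j$. When $y_1,\ldots,y_{j-1}$ have been chosen, fewer than $|S|^2$ values of $y_j$ make $y_jX_j$ meet an earlier translate. So the translates can be chosen disjoint, and the remaining elements of $G$ serve as the $x_i$ for the added terms $1$.
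\end{proof}

Drisko \cite{Dr98} proved that, given $2N-1$ perfect matchings of $K_{N,N}$, not necessarily distinct, one can form a perfect matching by taking one edge from each of $N$ of them. Applied to the matchings $x\mapsto xg$, this gives the following.

\begin{lemma}\label{lem-drisko}
A sequence of at least $2N-1$ terms over a group of order $N$ has a realizable subsequence of length $N$.
\end{lemma}

We also need two standard facts. They were combined in \cite[Section 5]{GG13} to show that the rearrangements of a sequence fill a coset of a commutator subgroup of prime order, and we use that technique in Section \ref{sec-full}.

\begin{lemma}\label{lem-pairs}
\begin{enumerate}
\item A sequence $S$ with $|S|=2w$ and $\hh(S)\leq w$ splits into $w$ pairs, each consisting of two distinct terms.
\item For $p$ prime, the sum of $p-1$ or more two-element subsets of $\F_p$ is $\F_p$.
\end{enumerate}
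\end{lemma}

\begin{proof}
For Item 1, list equal terms consecutively and pair position $i$ with position $i+w$. Item 2 follows from the Cauchy--Davenport Theorem.
\end{proof}

\subsection*{Digraphs and Circulations}
Digraphs may have loops and parallel arcs, and cycles are directed. An arc $e$ goes from $e^-$ to $e^+$. A digraph is \emph{$p$-regular} if all in-degrees and out-degrees equal $p$. A \emph{circulation} $z$ assigns complex weights to the arcs so that the weight entering each vertex equals the weight leaving it. Its Laplacian acts on functions $f$ on the vertex set $U$ by
$$(L_zf)(u)=\sum_{e^-=u}z(e)\big(f(u)-f(e^+)\big).$$
All row and column sums of $L_z$ vanish, so all its cofactors have a common value $\kappa(z)$, taken to be $1$ if $|U|=1$. We have $\kappa(z)\neq 0$ exactly when the kernel of $L_z$ consists of the constants.

By the Matrix-Tree Theorem \cite[Section 5.6]{St99}, for any $u_0\in U$, the number $\kappa(z)$ is the sum, over all spanning trees directed towards $u_0$, of the product of the weights of their arcs. In particular,
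\begin{equation}\label{eq-product}
\kappa(z)=\prod_{u\neq u_0}\ \sum_{e^-=u,\ e^+\neq u}z(e)\quad\text{if every cycle, other than a loop, passes through $u_0$.}
\end{equation}
If each vertex of a digraph $D$ has equal in-degree and out-degree, we write $\kappa(D)$ for the value of $\kappa$ when all weights are $1$. It does not depend on the loops, and it is positive when $D$ is connected.

\begin{lemma}\label{lem-contract}
Let $U=W_1\cup\ldots\cup W_r$ be a partition of the vertex set of a digraph. Let $y$ and $z$ be circulations, with $y$ vanishing on all arcs between different parts. Let $y_i$ be the restriction of $y$ to $W_i$, and let $\overline z$ be obtained from $z$ by contracting each part to a vertex. Then $\kappa(z+ty)$ is a polynomial in $t$ of degree at most $|U|-r$, and the coefficient of $t^{|U|-r}$ is
$$\kappa(\overline z)\,\kappa(y_1)\cdots\kappa(y_r).$$
\end{lemma}

\begin{proof}
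Fix $u_0\in W_1$. A spanning tree directed towards $u_0$ has at most $|W_i|-1$ arcs within $W_i$, which gives the degree bound. The trees attaining this number for every $i$ are obtained as follows. Choose a tree of the contracted digraph directed towards $W_1$. Then choose, within each $W_i$, a spanning tree directed towards the tail of the chosen arc leaving $W_i$, or towards $u_0$ if $i=1$. The formula follows because $\kappa(y_i)$ does not depend on the root.
\end{proof}

\section{A General Lifting Theorem}\label{sec-lift}

The main tool of this section is a congruence of Glynn \cite{Gl10}; see also \cite{IS21}.

\begin{theorem}[Glynn]\label{thm-glynn}
Let $p$ be prime, and let $(b_{ij})$ be a $k\times k$ matrix of nonnegative integers whose row and column sums all equal $p-1$. If $C$ is the coefficient of $\prod X_{ij}^{b_{ij}}$ in $\det(X_{ij})^{p-1}$, then
$$C\prod_{i,j}b_{ij}!\equiv(-1)^k\pmod p.$$
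\end{theorem}

For a digraph with one vertex, the next theorem is Hall's Theorem for $C_p$, and the signed count in the proof is a coefficient of a circulant determinant, as studied by Thomas \cite{Th04}. The labelings in question are the edge colorings with delays considered by Alon and Asodi \cite{AA07}, who applied the polynomial method to them. In their setting there are more colors than the maximum degree, whereas we have no color to spare.

\begin{theorem}\label{thm-lift}
Let $p$ be prime, let $D$ be a $p$-regular digraph with arc set $E$, and let $v\colon E\to\F_p$ satisfy $\sum_{e}v(e)=0$. If $p\nmid\kappa(D)$, then there is a map $x\colon E\to\F_p$ such that $x$ is injective on the arcs leaving each vertex and $x+v$ is injective on the arcs entering each vertex.
\end{theorem}

\begin{proof}
Let $U$ be the vertex set and let $k=|U|$. Fix orderings of the sets $E$ and $U\times\F_p$, both of size $kp$. For $x\in\F_p^E$, let $\epsilon^{\pm}(x)$ be the sign of the map $e\mapsto(e^{\pm},x(e))$ if this map is bijective, and $0$ otherwise. It suffices to show that
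$$N=\sum_{x}\epsilon^-(x)\,\epsilon^+(x+v)\neq 0.$$

Let $\zeta=e^{2\pi i/p}$, and let $\Phi$ be the block diagonal matrix, indexed by $U\times\F_p$, with $k$ blocks $(\zeta^{ab})_{a,b\in\F_p}$. Then $|\det\Phi|^2=p^{kp}$. For $c\in\F_p^E$, form the matrix whose $e$-th row is row $(e^\pm,c(e))$ of $\Phi$. Expanding its determinant gives
$$\sum_x\epsilon^\pm(x)\,\zeta^{\la c,x\ra}=\epsilon^\pm(c)\det\Phi,\quad\text{where }\ \la c,x\ra=\sum_e c(e)x(e).$$
By Parseval's identity,
\begin{equation}\label{eq-dual}
N=\sum_c\epsilon^-(c)\,\epsilon^+(c)\,\zeta^{\la c,v\ra}.
\end{equation}

The term of $c$ is nonzero exactly when, for each $j\in\F_p$, the arcs with $c(e)=j$ form a permutation $\sigma_j$ of $U$. In this case, $\epsilon^-(c)\epsilon^+(c)$ is the sign of the permutation $(e^-,c(e))\mapsto(e^+,c(e))$ of $U\times\F_p$, which is $\prod_j\sgn\sigma_j$. Adding a constant to $c$ changes neither this sign nor $\la c,v\ra$. Fix an arc $e_0$. Then $N=pN'$, where $N'$ is the part of \eqref{eq-dual} with $c(e_0)=0$. The ring homomorphism $\Z[\zeta]\to\F_p$ with $\zeta\mapsto 1$ sends $N'$ to the residue of
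$$A=\sum_{c(e_0)=0}\epsilon^-(c)\,\epsilon^+(c).$$

Let $B=(b_{uw})$, where $b_{uw}$ counts the arcs from $u$ to $w$. Fix a permutation $\sigma_0$ with $\sigma_0(e_0^-)=e_0^+$. The arcs with $c(e)=0$ can be chosen in $\prod_{u\neq e_0^-}b_{u\sigma_0(u)}$ ways. After any such choice, the remaining arcs have a matrix $(b'_{uw})$ with line sums $p-1$. Each tuple $(\sigma_1,\ldots,\sigma_{p-1})$ whose permutation matrices add up to $(b'_{uw})$ comes from $\prod b'_{uw}!$ labelings of these arcs. By Theorem \ref{thm-glynn}, the sum of $\prod_{j\neq0}\sgn\sigma_j$ over all these labelings is congruent to $(-1)^k$. Hence
$$A\equiv(-1)^k\sum_{\sigma_0(e_0^-)=e_0^+}\sgn\sigma_0\prod_{u\neq e_0^-}b_{u\sigma_0(u)}\pmod p.$$
The sum is a cofactor of $B$, and the Laplacian of $D$ is $pI-B$. Thus $A\equiv-\kappa(D)\not\equiv0\pmod p$, and so $N\neq 0$.
\end{proof}

Connectivity cannot replace the hypothesis on $\kappa(D)$. Take $p=3$ and $U=\F_3$, with one arc $(i,j)$ for all $i,j\in U$, and let $v(i,j)=-ij$. A solution would have zero row and column sums, so $x(i,j)=a+bi+cj+dij$. The conditions at the tails then force $d=0$, while those at the heads force $d=1$.

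Now let $G$ be a group with a normal subgroup $P=\la\alpha\ra$ of prime order $p$. Let $\phi\colon G\to H=G/P$ be the natural map, and fix a preimage $s(u)$ of each $u\in H$. Let $U\subset H$, and let $S$ be a sequence over $G$ of length $p|U|$ or $p|U|-1$. A \emph{diagram} for $S$ is a $p$-regular digraph on $U$ having, for each term $g$ of $S$, one arc $e$ with $e^+=e^-\phi(g)$. If $|S|=p|U|-1$, there is one further, arbitrary arc, called the \emph{spare arc}. The \emph{voltage} $v(e)\in\F_p$ of the arc $e$ belonging to $g$ is defined by $s(e^-)g=\alpha^{v(e)}s(e^+)$.

\begin{lemma}\label{lem-diagram}
Let $D$ be a diagram for $S$ with $p\nmid\kappa(D)$. If $D$ has a spare arc, or if its voltages sum to zero, then $S$ is realizable inside $\phi^{-1}(U)$.
\end{lemma}

\begin{proof}
If there is a spare arc, give it the voltage which makes the sum zero. Take $x$ from Theorem \ref{thm-lift}. To the term $g$ with arc $e$, assign the element $\alpha^{x(e)}s(e^-)$. These elements are distinct, and so are the products $\alpha^{x(e)}s(e^-)g=\alpha^{x(e)+v(e)}s(e^+)$.
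\end{proof}

\section{Circulations on Cayley Digraphs}\label{sec-circ}

Let $H$ be a group and let $F\subset H\setminus\{1\}$. The Cayley digraph of $(H,F)$ has an arc $(u,h)$ from $u$ to $uh$, called an \emph{$h$-arc}, for each $u\in H$ and $h\in F$. A circulation $z$ on it is \emph{balanced} if $\sum_u z(u,h)=0$ for every $h\in F$. Balanced circulations describe the ways of moving arcs in a diagram without changing the sequence.

\begin{lemma}\label{lem-balanced}
Let $F\subset H\setminus\{1\}$ generate $H$, with $|F|\geq2$, and with $|F|=3$ if $H\cong C_2\times C_2$. Then the Cayley digraph of $(H,F)$ has an integral, balanced circulation $z$ with $\kappa(z)\neq0$.
\end{lemma}

\begin{proof}
The balanced circulations form a vector space defined over $\Q$, on which $\kappa$ is a homogeneous polynomial. So it is enough to find a complex example. We may also pass to a generating subset of $F$, giving weight zero to the other arcs.

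If $H\cong C_2\times C_2$, give weight $1$ to the six arcs incident with the identity and weight $-1$ to the other six. This circulation is balanced and has $\kappa=4$. From now on, assume $H\not\cong C_2\times C_2$.

\subsection*{Case 1:} Some element of $F$ generates $H$.

We may take $H=\Z/k\Z$ and $F=\{1,j\}$ with $j\in[2,k-1]$. For a $k$-th root of unity $\omega\neq1$, set
$$z_\omega(u,1)=(1-\omega^j)\omega^{-u}\quad\text{and}\quad z_\omega(u,j)=-(1-\omega)\omega^{-u}.$$
The weights entering and leaving $u$ both equal $(\omega-\omega^j)\omega^{-u}$, so $z_\omega$ is a balanced circulation. Its Laplacian $L_\omega$ acts on the characters $\chi_\theta(u)=\theta^u$, where $\theta^k=1$, by
$$L_\omega\chi_\theta=c_\omega(\theta)\chi_{\theta/\omega},\qquad c_\omega(\theta)=(1-\omega^j)(1-\theta)-(1-\omega)(1-\theta^j).$$
Let $\zeta$ be a primitive $k$-th root of unity. If $c_\zeta(\theta)=0$, then $(1-\zeta^j)\theta=\zeta-\zeta^j+(1-\zeta)\theta^j$. This point lies on two fixed circles with the distinct centers $0$ and $\zeta-\zeta^j$, so $\theta=1$ and $\theta=\zeta$ are the only solutions. Hence $L_\zeta$ has rank $k-2$, its kernel contains $\chi_\zeta$, and its image does not contain $\chi_{1/\zeta}$. On the other hand,
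$$L_{\zeta^2}\chi_\zeta=(1-\zeta)(1-\zeta^j)(\zeta^j-\zeta)\,\chi_{1/\zeta}\neq0.$$
Therefore $L_\zeta+\varepsilon L_{\zeta^2}$ has rank $k-1$ for small $\varepsilon\neq0$, and $z_\zeta+\varepsilon z_{\zeta^2}$ is as required.

\medskip

In the remaining cases, we may assume that $F$ is a minimal generating set with $|F|\geq2$. Given $h\in F$, let $K=\la F\setminus\{h\}\ra$. This is a proper, nontrivial subgroup, say with left cosets $W_0,\ldots,W_{r-1}$. Choose nonzero integers $\lambda_i$ with sum zero. Let $y^*$ give weight $\lambda_i$ to all arcs within $W_i$ and weight zero to the $h$-arcs. Then $y^*$ is a balanced circulation whose restrictions to the cosets satisfy $\kappa(y^*_i)\neq0$.

We will use the following observation.
\begin{itemize}
\item[(E)] A weighting of the $h$-arcs with total weight zero, and with net flow zero out of each $W_i$, extends to a balanced circulation.
\end{itemize}
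Indeed, each $W_i$ spans a connected digraph, so the excesses at its vertices can be cancelled by weights within $W_i$. One then adds a suitable constant to all $g$-arcs, for each $g\in F\setminus\{h\}$.

\subsection*{Case 2:} For some $h\in F$, the subgroup $K$ is not normal.

Let $\Gamma$ be the digraph on the left cosets, without parallel arcs, whose arcs are the pairs $(uK,uhK)$ with $u\in H$. It is connected, loopless and vertex-transitive. Since $h$ does not normalize $K$, it is regular of degree $|KhK|/|K|\geq2$. By K\"onig's Theorem, its vertices can be partitioned into cycles $Z_1,\ldots,Z_m$. We claim that $\Gamma$ has a circulation $w$ of total weight zero with $\kappa(w)\neq0$.

Suppose $m\geq2$. Let $y$ give weight $\mu_i\neq0$ to the arcs of $Z_i$, where $\sum\mu_i|Z_i|=0$, and weight zero to all other arcs. Let $z$ give weight $1$ to all arcs outside $Z_1$, and a constant weight to the arcs of $Z_1$, chosen so that the total is zero. Contracting the cycles turns the arcs of $Z_1$ into loops, so $\kappa(\overline z)>0$. By Lemma \ref{lem-contract}, we can take $w=z+ty$ for large $t$.

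Suppose $m=1$. An arc $e$ outside $Z_1$, together with a path in $Z_1$, forms a cycle $Z'$ of length $\ell<r$. Let $w=\ell\,\mathbf 1_{Z_1}-r\,\mathbf 1_{Z'}$. Both cycles in its support pass through $e^-$. By \eqref{eq-product}, $\kappa(w)$ is a product of factors $\ell$ and $\ell-r$. This proves the claim.

Put the weight $w(e)$ of each arc of $\Gamma$ on one $h$-arc representing it, and extend by (E) to a balanced circulation $z$. Contracting the cosets gives $\kappa(\overline z)=\kappa(w)\neq0$. By Lemma \ref{lem-contract}, we have $\kappa(z+ty^*)\neq0$ for large $t$.

\subsection*{Case 3:} For every $h\in F$, the subgroup $K$ is normal.

Choose $h$ with $r$ maximal, and index the cosets as $W_i=h^iK$ for $i\in\Z/r\Z$. The $h$-arcs go from $W_i$ to $W_{i+1}$. Let $Y$ be the space of rational, balanced circulations vanishing on the $h$-arcs. For $y\in Y$ and $f\in\Q^H$, set
$$\gamma_i=\sum_{u\in W_{i-1}}(L_yf)(u)\,f(uh).$$

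\subsection*{Claim A} There are $y$ and $f$ such that all $\kappa(y_i)$, all $\gamma_i$, and $\sum_i1/\gamma_i$ are nonzero.

\begin{proof}
It suffices to show that none of these rational functions of $(y,f)$ vanishes identically. For $\kappa(y_i)$, take $y=y^*$. The same choice works for $\gamma_i$, since $L_{y^*}$ is nonzero on $W_{i-1}$ and the values of $f$ on $W_{i-1}$ and $W_i$ are independent.

Dividing $f$ by $t_i$ on each $W_i$ turns $\sum_i 1/\gamma_i$ into $\sum_i t_{i-1}t_i/\gamma_i$. For $r\geq3$, the monomials $t_{i-1}t_i$ are distinct, and we are done. For $r=2$, we must show that
$$q=\gamma_0+\gamma_1=\sum_{u\in H}(L_yf)(u)\,f(uh)$$
does not vanish identically.

If $d=|F|-1\geq2$, the circulations supported within $W_0$ form a space of dimension $(d-1)|K|+1>d$. So some nonzero $y\in Y$ is supported within $W_0$. Then $L_y\neq0$, and $q=\gamma_1$ is nonzero for suitable $f$.

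If $F=\{g,h\}$, then $\la g\ra$ and $\la h\ra$ both have index $2$. As $H\not\cong C_2\times C_2$, this gives $h^2\neq1$, and the minimality of $F$ gives $h^2\neq g$. For $y=y^*$, we have
$$q=\sum_i\lambda_i\sum_{u\in W_i}\big(f(u)-f(ug)\big)f(uh).$$
Since $h^2\notin\{1,g\}$, the monomial $f(1)f(h)$ arises only from $u=1$, so its coefficient is $\lambda_0\neq0$.
\end{proof}

Fix $y$ and $f$ as in Claim A and set $z(u,h)=(L_yf)(u)$. These weights sum to zero over each $W_i$, so (E) extends them to a rational, balanced circulation $z$. We show that $\kappa(y+\varepsilon z)$ is not the zero polynomial in $\varepsilon$, which will finish the proof.

Otherwise, $L_y+\varepsilon L_z$ has a nonconstant kernel vector over $\Q(\varepsilon)$. After subtracting a constant and rescaling, we can write it as $x_0+\varepsilon x_1+\varepsilon^2x_2+\ldots$ with $x_0$ nonconstant. Then
$$L_yx_0=0,\qquad L_yx_1=-L_zx_0,\qquad L_yx_2=-L_zx_1.$$
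By the first equation, $x_0$ is constant on each coset. Let $\xi_i$ be its value on $W_{i+1}$ minus its value on $W_i$. The $\xi_i$ sum to zero and are not all zero. The second equation reads $L_yx_1=\xi_iL_yf$ on $W_i$, so $x_1-\xi_if$ is constant on $W_i$. Consequently,
$$\sum_{u\in W_{i-1}}z(u,h)\,x_1(uh)=\xi_i\gamma_i.$$
By the third equation, $L_zx_1$ sums to zero over $W_i$. Since $z$ is a circulation, this says that
$$0=\sum_{e^+\in W_i}z(e)x_1(e^+)-\sum_{e^-\in W_i}z(e)x_1(e^+)=\xi_i\gamma_i-\xi_{i+1}\gamma_{i+1}.$$
Thus $\xi_i\gamma_i$ has a constant value $\delta\neq0$. But then $0=\sum_i\xi_i=\delta\sum_i1/\gamma_i$, contrary to Claim A.
\end{proof}

\section{Groups with a Large Prime Divisor}\label{sec-main}

We now build a diagram to which Lemma \ref{lem-diagram} applies. Frequent terms will be spread evenly, rare terms will form a walk, and a balanced circulation will then be used to change $\kappa$.

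Fix $k\geq2$. A quantity is called \emph{bounded} if its absolute value is bounded in terms of $k$. For each pair $(H,F)$ with $|H|=k$ covered by Lemma \ref{lem-balanced}, fix one circulation given by that lemma. Choose an integer $M\geq k$ such that
\begin{itemize}
\item[(M1)] all weights of these circulations have absolute value at most $M$, and
\item[(M2)] if $F$ generates a group $H$ of order $k$, then every element of $H'$ is a product in which each $h\in F$ occurs exactly $kM$ times.
\end{itemize}
Condition (M2), needed only in Section \ref{sec-full}, holds for all large $M$. Indeed, write an element of $H'$ as a word in $F$ with all exponent sums zero, replace each $h^{-1}$ by $h^{k-1}$, and append factors $h^k=1$.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
We use induction on $k$, the case $k=1$ being Hall's Theorem. Let $k\geq2$, let $p$ be sufficiently large, and let $|S|=kp-1$. Since $p>k$, the Sylow $p$-subgroup $P$ is normal and has order $p$. Let $\phi\colon G\to H=G/P$ be the natural map. We call $\phi(g)$ the \emph{class} of $g$, and let $m_h$ be the number of terms of class $h$. By Lemma \ref{lem-basic}, we may assume that $m_1$ is the largest of these numbers. Then $m_1\geq p$.

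Let $T_i=2k^{2i}M$. One of the $k$ intervals $[T_i,T_{i+1}-1]$, with $i\in[1,k]$, contains none of the numbers $m_h$ with $h\neq1$. Let $T$ be its left endpoint, and set
$$F=\{h\in H\setminus\{1\}:\;m_h\geq T\},\qquad K=\la F\ra,\qquad G_0=\phi^{-1}(K).$$
Then $T$ is bounded, $T\geq2k^2M$, and $m_h\geq k^2T$ for all $h\in F$. Let $R$ consist of the terms whose class is not in $F\cup\{1\}$, so that $|R|<kT$.

Suppose first that $K\neq H$ and that all terms of $S$ lie in $G_0$. Repeated use of Lemma \ref{lem-drisko} splits $S$ into $|G:G_0|-1$ sequences of length $|G_0|$ that are realizable inside $G_0$, and one sequence of length $|G_0|-1$. The latter is realizable inside $G_0$ by the induction hypothesis. Using a different left coset of $G_0$ for each piece, we realize $S$. We may therefore assume that $K=H$ or that some term of $R$ lies outside $G_0$.

Form a walk in $H$ that starts at $1$ and multiplies on the right by the classes of the terms of $R$, in any order. Let $W_1,\ldots,W_r$ be the left cosets of $K$ that it visits, and let $U$ be their union. Either $K=H$ or $r\geq2$.

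We first deal with the cosets outside $U$, which can exist only if $r\geq 2$. Set aside $R$, together with $T$ terms of each class in $F$ and $\lceil p/2\rceil$ terms of class $1$. This is at most $p$ terms. As long as some coset $W$ outside $U$ is untreated, the number of terms neither used nor set aside is at least
$$3|G_0|-1-p\geq2|G_0|-1.$$
They all lie in $G_0$, so Lemma \ref{lem-drisko} lets us realize $|G_0|$ of them inside $\phi^{-1}(W)$. In the end, there remains a subsequence $S'$ of length $p|U|-1$ containing all terms set aside. It suffices to realize $S'$ inside $\phi^{-1}(U)$. Note that $S'=S$ if $K=H$.

By a \emph{skeleton}, we mean a digraph on $U$ consisting of a spare arc and one arc $e$ with $e^+=e^-\phi(g)$ for each term $g\notin P$ of $S'$, in which each vertex has equal in-degree and out-degree, at most $p$. Adding loops until a skeleton is $p$-regular takes exactly as many loops as $S'$ has terms in $P$. It thus yields a diagram with the same value of $\kappa$. By Lemma \ref{lem-diagram}, we only need a skeleton $D$ with $p\nmid\kappa(D)$.

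For $h\in F$, write the number of terms of $S'$ of class $h$ as $n_h|U|+r_h$ with $r_h\in[0,|U|-1]$. Then $n_h\geq2kM$. Take $n_h$ copies of the arc $(u,h)$ for every $u\in U$. Extend the above walk by the $r_h$ leftover terms of each class $h\in F$, which keeps it in $U$, and close it by a spare arc to $1$. Call the union of all these arcs $D_0$. Since $S'$ has at least $p/2$ terms in $P$, the out-degrees of $D_0$ are at most
\begin{equation}\label{eq-degree}
\sum_{h\in F}n_h+2kT\leq p-\frac{p}{2k}+2kT.
\end{equation}
So $D_0$ is a skeleton.

Let $y$ be an integral, balanced circulation supported on the arcs $(u,h)$ with $u\in U$ and $h\in F$, whose weights have absolute value at most $M$. For $t\in[0,k-1]$, let $D_t$ arise from $D_0$ by changing the multiplicity of each such arc by $ty(u,h)$. Multiplicities stay nonnegative because $n_h\geq kM$. The number of arcs of each class is unchanged, and degrees change by a bounded amount. In view of \eqref{eq-degree}, every $D_t$ is a skeleton.

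Now $\kappa(D_t)$ is a polynomial in $t$ of degree at most $k-1$ with integer coefficients. If one coefficient is not divisible by $p$, then one of the $k$ skeletons $D_t$ has $p\nmid\kappa(D_t)$. We find such a coefficient in the first three cases below, and construct a different skeleton in the last.

\subsection*{Case 1:} $r\geq2$.

Let $y(u,h)=1-r$ for $u\in W_1$ and $y(u,h)=1$ for $u\in U\setminus W_1$. By Lemma \ref{lem-contract}, one coefficient is $\kappa(\overline{D_0})\kappa(y_1)\cdots\kappa(y_r)$. Apart from loops, $\overline{D_0}$ is a closed walk of length at most $|R|+1$ through all $r$ vertices. Each $y_i$ is a nonzero constant weighting of a copy of the connected Cayley digraph of $(K,F)$, which is a single vertex if $F=\emptyset$. So the coefficient is nonzero and bounded, and $p$ does not divide it.

\subsection*{Case 2:} $K=H$, and $(H,F)$ satisfies the hypotheses of Lemma \ref{lem-balanced}.

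Let $y$ be the circulation fixed for $(H,F)$. The coefficient of $t^{k-1}$ is $\kappa(y)$, which is nonzero and bounded.

\subsection*{Case 3:} $K=H\cong C_2\times C_2$ and $F=\{a,b\}$.

We may assume $m_1\geq m_a\geq m_b$, so that $m_b\leq4p/3$. Let $y$ vanish on the $b$-arcs, and take the values $1$ and $-1$ on the $a$-arcs within the two cosets of $\la a\ra$, respectively. Apply Lemma \ref{lem-contract} to these cosets. The coefficient of $t^2$ is $-w$, where $w$ is the number of arcs of $D_0$ from one coset to the other. Since
$$0<2w\leq m_b+|R|+1\leq\frac{4p}{3}+kT<2p,$$
we have $p\nmid w$.

\subsection*{Case 4:} $K=H$ and $F=\{h\}$.

For each term of $R$, say of class $h^j$ with $j\in[2,k-1]$, take the cycle
$$1\to h^j\to h^{j+1}\to\ldots\to h^k=1,$$
formed by this term and $k-j$ terms of class $h$. As $|R|\leq(k-2)T$ and $m_h\geq k^2T$, at least $k$ terms of class $h$ remain. Use them for a walk starting at $1$, and close it by a spare arc to $1$. In the resulting digraph $D$, all out-degrees lie between $1$ and
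$$\frac{m_h}{k}+|R|+2\leq p-\frac pk+kT+2<p.$$
So $D$ is a skeleton. Every cycle passes through $1$, and \eqref{eq-product} shows that $\kappa(D)$ is a product of integers from $[1,p-1]$. Hence $p\nmid\kappa(D)$, which completes the proof.
\end{proof}

\section{Sequences of Length $|G|$}\label{sec-full}

Without a spare arc, we must also arrange for the voltages to sum to zero. We do this by exchanging terms of the same class, which leaves the digraph unchanged.

\begin{proof}[\bf Proof of Theorem \ref{thm-full}]
In both parts, necessity follows from Lemma \ref{lem-basic}. The hypotheses and conclusions are unaffected when $S$ is replaced by a translate $Sg$.

1. Let $G=\la\alpha,\tau\mid\alpha^p=\tau^2=1,\ \tau\alpha=\alpha^{-1}\tau\ra$, and suppose that every $Sg$ is a product-one sequence. Let $A$ and $B$ be the sequences over $\F_p$ of exponents $a$ of the terms $\alpha^a$ and $\alpha^a\tau$, respectively. Then $|B|$ is even, say $|A|=2u$ and $|B|=2w$ with $u+w=p$. Passing to $S\tau$ interchanges $A$ and $B$.

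If $uw=0$, we may assume $w=0$. Lemma \ref{lem-drisko} gives $p$ terms realizable inside $\la\alpha\ra$. Their product is $1$, hence so is that of the other $p$ terms. By Hall's Theorem, the latter are realizable inside $\tau\la\alpha\ra$.

Now let $u,w\geq1$. It suffices to find factorizations $A=A_1\bdot A_2$ and $B=B_1\bdot B_2$ with
\begin{equation}\label{eq-split}
|A_1|=|A_2|,\qquad|B_1|=|B_2|,\qquad\sigma(A_1)-\sigma(A_2)+\sigma(B_1)-\sigma(B_2)=0.
\end{equation}
Indeed, let the arcs for $A_1\bdot B_1$ leave the coset of $1$, and let those for $A_2\bdot B_2$ leave the coset of $\tau$. This diagram has $\kappa=w\in[1,p-1]$ and voltage sum zero, so Lemma \ref{lem-diagram} applies.

If $\hh(A)\leq u$ and $\hh(B)\leq w$, split $A$ and $B$ into a total of $p$ pairs of distinct terms, and put one term of each pair in each half. A pair $a,a'$ contributes $\pm(a-a')$ to the sum in \eqref{eq-split}, so Lemma \ref{lem-pairs} gives a solution.

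Otherwise, after a translation, $0$ occurs more than $u$ times in $A$. Take an ordering of $S$ with product $1$. Put a term in the first or second half according to whether an even or odd number of terms from $\la\alpha\ra\tau$ precede it. Then the last two conditions of \eqref{eq-split} hold. As $A$ has fewer than $u$ nonzero terms, its zeros can be redistributed to obtain $|A_1|=|A_2|$.

\medskip

2. Suppose $\pi(S)\subset G'$. Remove one term $g_0$, and apply the construction of Section \ref{sec-main} to the remaining terms, translating all of $S$ at the start. At most $kT$ terms of $S$ lie outside $G_0$, so $K=H$ if $c(k)$ is large enough. We obtain a diagram $D$ on $H$ with $p\nmid\kappa(D)$.

We first arrange that the spare arc $e$ satisfies $e^+=e^-\phi(g_0)$. In Cases 3 and 4 this is automatic, since $H$ is abelian and the product of $(e^-)^{-1}e^+$ over all arcs is $1$. In Case 2, the walk in $D_0$ ends in $\phi(g_0)^{-1}H'$ before it is closed, because the number of terms of each class in $F$ not on the walk is a multiple of $k$. Decrease each $n_h$ by $M$, and append the freed terms to the walk. By (M2), we can order them so that the walk ends at $\phi(g_0)^{-1}$. We still have $n_h\geq kM$, the degrees change by a bounded amount, and the coefficient $\kappa(y)$ is the same. So the argument of Case 2 applies unchanged.

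Thus $D$ is a diagram for $S$. Let $m_h$ now count the terms of class $h$ in $S$. By construction, the number of arcs of class $h\neq1$ leaving any vertex differs from $m_h/k$ by a bounded amount. Since $D$ is $p$-regular, the same holds for $h=1$.

By the Schur--Zassenhaus Theorem, we may choose $s\colon H\to G$ to be a homomorphism. Write $g=\alpha^{a(g)}s(\phi(g))$ and $s(u)\alpha=\alpha^{\chi(u)}s(u)$, where $\chi\colon H\to\F_p^\times$ is a homomorphism. The arc $e$ belonging to $g$ has voltage $\chi(e^-)a(g)$. If $\chi$ is trivial, then $a\colon G\to\F_p$ is a homomorphism. It vanishes on $G'$, so the voltages sum to zero and Lemma \ref{lem-diagram} applies.

Suppose that $\chi$ is nontrivial. It then takes each value on at most half of $H$. By Lemma \ref{lem-pairs}, all but a bounded number of the arcs of class $h$ split into pairs whose tails have different values of $\chi$. Since $\hh(S)\leq p/4$, all but at most $p/4$ of the terms of class $h$ split greedily into pairs of distinct terms. Reassign the terms to the arcs within each class, matching as many pairs of terms to pairs of arcs as possible. The number of matched pairs is at least
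$$\sum_{h\in H}\frac12\Big(m_h-\frac p4\Big)=\frac{3kp}{8}>p.$$
Interchanging the terms $g,g'$ of a matched pair, whose arcs leave $u$ and $u'$, changes the voltage sum by
$$\big(\chi(u)-\chi(u')\big)\big(a(g')-a(g)\big)\neq0.$$
By Lemma \ref{lem-pairs}, some set of these interchanges makes the sum zero. Lemma \ref{lem-diagram} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-hard}]
The problem is clearly in NP. We reduce from the following problem, which contains \textsc{3-Partition} and is NP-complete even when all numbers are written in unary \cite{GJ79}. Given positive integers $s_1,\ldots,s_{3m}$ with sum $mb$, where $m\geq2$, decide whether they can be partitioned into $m$ parts, each of sum $b$.

1. Choose a prime $p$ with $m^3b^2<p\leq2m^3b^2$. Let $G$ consist of the pairs $(f,a)$, where $f\in\F_p[X]$ has degree at most $2$ and $a\in\F_p$, with multiplication
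$$(f,a)(\tilde f,\tilde a)=\big(f(X)+\tilde f(X+a),\,a+\tilde a\big).$$
This is a group of order $p^4$. Let $T$ be the sequence with the $4m+1$ terms
$$(0,s_i)\ \text{ for }i\in[1,3m],\qquad g_j=\big((X-jb)^2,0\big)\ \text{ for }j\in[1,m],\qquad g_0=\big(-m(X-mb)^2,-mb\big),$$
and let $S=T\bdot1^{[|G|-|T|]}$. Both $G$ and $S$ can be written down in polynomial time. Since $|T|^2\leq|G|$, Lemma \ref{lem-basic} shows that $S$ is realizable if and only if $T$ is a product-one sequence.

A cyclic shift of an ordering conjugates its product, so we need only consider orderings of $T$ that end with $g_0$. For such an ordering, write the sum of the integers $s_i$ that precede $g_j$ as $jb+d_j$, so that $|d_j|\leq mb$. The product is
$$\Big(\sum_{j=1}^m(X+d_j)^2-mX^2,\ 0\Big).$$
The constant term is $\sum_jd_j^2$, an integer in $[0,m^3b^2]\subset[0,p-1]$. Hence the product is the identity exactly when all $d_j$ vanish. Such an ordering exists if and only if the required partition does.

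2. With $G$ and $S$ as above, let $q=|G|^{\lceil1/\varepsilon\rceil}$, which is odd, and let $\widetilde G=G\times\Z/q\Z$. Let $\widetilde S$ consist of $(g,0)$ for each term $g$ of $S$, together with $|G|$ copies of $(1,a)$ for each $a\neq0$. Then $|\widetilde S|=|\widetilde G|$ and $\hh(\widetilde S)\leq|G|\leq|\widetilde G|^\varepsilon$.

If $S$ is realized by a permutation $\theta$ of $G$, then $\widetilde S$ is realized by the permutation with $(x,0)\mapsto(\theta(x),0)$ and $(x,a)\mapsto(x,2a)$ for $a\neq0$. Conversely, if $\widetilde S$ is realizable, then it is a product-one sequence. Projecting to $G$ shows that $T$ is one too, so $S$ is realizable.
\end{proof}

Theorem \ref{thm-hard} leaves room for a criterion that is itself hard to test. In particular, we do not know whether the product-one condition in the first part of Theorem \ref{thm-full} characterizes realizability in every finite group.

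\begin{thebibliography}{99}

\bibitem{Al26}
M.~Aliabadi, \emph{A nonabelian twist on differences of bijections}, arXiv:2605.16478.

\bibitem{AA07}
N.~Alon and V.~Asodi, \emph{Edge colouring with delays}, Combin. Probab. Comput. \textbf{16} (2007), 173--191.

\bibitem{AFMS}
M.~Anastos, D.~Fabian, A.~M\"uyesser, and T.~Szab\'o, \emph{Splitting matchings and the Ryser--Brualdi--Stein conjecture for multisets}, arXiv:2212.03100.

\bibitem{BCS}
S.~Boyadzhiyska, M.~Christoph, and T.~Szab\'o, \emph{Almost-perfect colorful matchings in three-edge-colored bipartite graphs}, arXiv:2504.15167.

\bibitem{BCCSZ}
J.N. Bray, Q.~Cai, P.J. Cameron, P.~Spiga, and H.~Zhang, \emph{The Hall--Paige conjecture, and synchronization for affine and diagonal groups}, J. Algebra \textbf{545} (2020), 27--42.

\bibitem{Dr98}
A.A. Drisko, \emph{Transversals in row-Latin rectangles}, J. Combin. Theory Ser. A \textbf{84} (1998), 181--195.

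\bibitem{Fu58}
L.~Fuchs, \emph{Ein kombinatorisches Problem bez\"uglich abelscher Gruppen}, Math. Nachr. \textbf{18} (1958), 292--297.

\bibitem{GJ79}
M.R. Garey and D.S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{GG13}
A.~Geroldinger and D.J. Grynkiewicz, \emph{The large Davenport constant I: Groups with a cyclic, index $2$ subgroup}, J. Pure Appl. Algebra \textbf{217} (2013), 863--885.

\bibitem{Gl10}
D.G. Glynn, \emph{The conjectures of Alon--Tarsi and Rota in dimension prime minus one}, SIAM J. Discrete Math. \textbf{24} (2010), 394--399.

\bibitem{GH20}
L.~Goddyn and K.~Halasz, \emph{All group-based Latin squares possess near transversals}, J. Combin. Des. \textbf{28} (2020), 358--365.

\bibitem{Ha52}
M.~Hall, Jr., \emph{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 584--587.

\bibitem{IS21}
M.~Itoh and J.~Shimoyoshi, \emph{A condition for the existence of zero coefficients in the powers of the determinant polynomial}, arXiv:2104.00838.

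\bibitem{Mo23}
R.~Montgomery, \emph{A proof of the Ryser--Brualdi--Stein conjecture for large even $n$}, arXiv:2310.19779.

\bibitem{MP}
A.~M\"uyesser and A.~Pokrovskiy, \emph{A random Hall--Paige conjecture}, arXiv:2204.09666.

\bibitem{St99}
R.P. Stanley, \emph{Enumerative Combinatorics, Vol. 2}, Cambridge University Press, 1999.

\bibitem{Th04}
H.~Thomas, \emph{The number of terms in the permanent and the determinant of a generic circulant matrix}, J. Algebraic Combin. \textbf{20} (2004), 55--60.

\bibitem{UV19}
D.H. Ullman and D.J. Velleman, \emph{Differences of bijections}, Amer. Math. Monthly \textbf{126} (2019), 199--216.

\end{thebibliography}

\end{document}
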